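\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\std}{{\operatorname{std}}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\thick}{\operatorname{thick}}

\begin{document}

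\title{Looseness in the arboreal link of an arbitrary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy proved that constructible sheaves detect which closed subsets of a linear arboreal link are loose. We prove that sheaves detect looseness, cell by cell, in the arboreal link of every oriented tree, provided that infinite rank is allowed. The loose cells are found by a finite combinatorial procedure. Infinite rank cannot be avoided: over a field, the link of the star with five leaves has a non-loose closed subset which carries no nonzero sheaf of finite rank. We determine exactly the trees for which sheaves of finite rank detect every non-loose cell.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Nadler \cite{N} attached to every rooted tree $T$ a conical Lagrangian singularity, called arboreal. Its link is a singular Legendrian $\Lambda_T \sse \R^{2n-1}_\std$. These singularities and their signed variants \cite{Sta, AGEN} serve as local models for the skeleta of Weinstein manifolds.

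We assume throughout that $2n-1 \geq 5$. In these dimensions a Legendrian containing a certain local model is called loose, and it obeys an $h$-principle \cite{M1}. A nonzero sheaf with singular support on a Legendrian obstructs looseness. It is much harder to go the other way, from the vanishing of an invariant to the existence of a loose chart. Murphy \cite{M2} did this for the closed subsets $\Lambda$ of the link of the linear tree $A_{n+1}$. She showed that $\Lambda$ is loose exactly when its category $\Sh(\Lambda)$ of sheaves with perfect stalks vanishes, and that the analogous statement holds for each top-dimensional cell. We know of no earlier result of this kind for any other tree.

Here $T$ is any tree with at most $n+1$ vertices, with a root and an arbitrary orientation of its edges. As in \cite{M2}, we take an explicit front as the definition of $\Lambda_T$. Orienting all edges away from the root gives the links defined there, and the other orientations play the role of signs. Fix a nonzero coefficient ring, and let $\Sh^\infty(\Lambda)$ be defined like $\Sh(\Lambda)$, but with no finiteness condition on stalks.

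\begin{thm}\label{thm:intro}
For every oriented tree $T$, a closed set $\Lambda \sse \Lambda_T$ is loose if and only if $\Sh^\infty(\Lambda) \cong 0$.
\end{thm}

The top-dimensional cells $D_S$ of $\Lambda_T$ are labelled by the \emph{subtrees} $S \sse T$, meaning the nonempty connected sets of vertices. For a closed set $\Lambda \sse \Lambda_T$ we record the cells which have been punctured:
$$W(\Lambda) = \{S : D_S \not\sse \Lambda\}.$$
Over a field $\kk$, let $M_S$ be the representation of the quiver $T$ which is $\kk$ on $S$ and zero elsewhere, with identity maps on the edges of $S$. We call a complex of representations $V$ \emph{orthogonal} to $S$ if $\RHom(M_S, V) = 0$. Theorem \ref{thm:intro} rests on three propositions. The first translates sheaves into representations, and extends a computation of \cite{N, M2}.

\begin{prop}\label{prop:shmod}
Over a field there is an exact functor $\Phi$ from the bounded derived category of all representations of $T$ to $\Sh^\infty(\Lambda_T)$, such that $SS(\Phi(V))$ is the closure of the union of the cells $D_S$ for which $V$ is not orthogonal to $S$. It restricts to an equivalence from the bounded derived category of finite-dimensional representations to $\Sh(\Lambda_T)$.
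\end{prop}

Write $S \rs S'$ if $C = S \cap S'$ is nonempty, every edge between $C$ and $S \sm C$ points out of $C$, and every edge between $C$ and $S' \sm C$ points into $C$. A family of subtrees is \emph{saturated} if it satisfies the following two rules.
\begin{itemize}
\item[(C1)] A subtree which is the disjoint union of two members is a member.
\item[(C2)] If $S \rs S'$ are members, then so are $S \cap S'$ and all components of $S \sm S'$ and of $S' \sm S$.
\end{itemize}
Let $\ol W$ be the smallest saturated family containing $W$. For the linear tree it is the 2-out-of-6 closure of \cite{M2}.

\begin{prop}\label{prop:loc}
A subtree $S$ belongs to $\ol W$ if and only if every representation of $T$ which is orthogonal to all members of $W$ is orthogonal to $S$.
\end{prop}

\begin{prop}\label{prop:loose}
If $S \in \ol{W(\Lambda)}$, then $D_S$ is loose rel $\Lambda$.
\end{prop}

The last proposition is the geometric core of the paper. For the star with three leaves in $\R^5_\std$, it shows that puncturing two cells with disjoint closures can make every cell loose. So looseness does not only spread through local 2-out-of-6 configurations. We use instead a deliberately degenerate slice of the front, in which many sheets coincide. The propositions determine all of the loose cells.

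\begin{thm}\label{thm:main}
Let $T$ be an oriented tree, $\Lambda \sse \Lambda_T$ a closed set, and $S$ a subtree. The following are equivalent.
\begin{enumerate}
\item $D_S$ is loose rel $\Lambda$.
\item The inclusion $\Sh^\infty(\Lambda \sm D_S) \to \Sh^\infty(\Lambda)$ is an equivalence.
\item $S \in \ol{W(\Lambda)}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:intro}]
Proposition \ref{prop:loose} gives (3)$\Rightarrow$(1), and Lemma \ref{lem:obstruct} below gives (1)$\Rightarrow$(2). Suppose that (3) fails. Choose a simple module $N$ over the coefficient ring. It is a vector space over some prime field $\kk$. Proposition \ref{prop:loc} provides a representation $V$ over $\kk$ which is orthogonal to $W(\Lambda)$ but not to $S$. By Proposition \ref{prop:shmod}, the singular support of $\Phi(V) \otimes_\kk N$ lies in $\Lambda$ and contains $D_S$, so (2) fails. Theorem \ref{thm:intro} follows, because the singular support of a nonzero object of $\Sh^\infty(\Lambda)$ contains a cell (Lemma \ref{lem:cells}).
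\end{proof}

It remains to ask when finite rank is enough, as it is in \cite{M2}. A \emph{spider} is a tree obtained by gluing paths, its legs, at a common endpoint.

\begin{thm}\label{thm:finite}
Let the coefficient ring be a field.
\begin{enumerate}
\item Theorem \ref{thm:main} holds with $\Sh$ in place of $\Sh^\infty$, for all $\Lambda$ and $S$, if and only if the tree underlying $T$ is a path, a three-legged spider with a leg of length one, or one of the Euclidean diagrams $\wt D_m$ $(m \geq 4)$ and $\wt E_6$.
\item If $T$ is the star with five leaves, oriented away from its centre, then some closed set $\Lambda \sse \Lambda_T$ is not loose and has $\Sh(\Lambda) \cong 0$.
\end{enumerate}
\end{thm}

Every tree with at most five vertices is on the list in (1), so the example in (2) is as small as possible. We have not determined exactly which trees satisfy the weaker Theorem \ref{thm:intro} with $\Sh$ in place of $\Sh^\infty$.

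The overall strategy is Murphy's. So are the statements of Lemmas \ref{lem:move}(2) and \ref{lem:induct}, which we reprove in the form we need. Our slice is in the spirit of Lazarev's use of handle slides to create loose links \cite{L1, L2}. Theorem \ref{thm:finite}(2) is analogous to Sivek's Legendrian knots whose characteristic algebras are nonzero but have no finite-dimensional representations \cite{Siv}.

\subsection*{Structure of the paper}
Section \ref{sec:defs} fixes the definitions and lists the results we quote. Section \ref{sec:prune} describes the cells of $\Lambda_T$ and proves Proposition \ref{prop:shmod}. Section \ref{sec:algebra} proves Proposition \ref{prop:loc} and Theorem \ref{thm:finite}. Section \ref{sec:loose}, which uses no sheaves, proves Proposition \ref{prop:loose}.

\section{Background}\label{sec:defs}

We identify $\R^{2n-1}_\std$ with $J^1\R^{n-1}$. Fronts lie in $\R^n = \{(x,z)\}$, and $j^1f$ denotes the graph of the $1$-jet of a $C^1$ function $f$.

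\subsection{Arboreal singularities}

We follow \cite[Section 2.1]{M2}, adding signs and making the choices there precise. No comparison with other models of arboreal links is used or claimed.

Let $o_1, \dots, o_n$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{n-1}$, and put $r_i = |x - o_i|$. Fix $\e, r_0 > 0$ with $\e < 1/(n-1)$ and $1 + \e + r_0 < \sqrt 2$. The $n$ balls $\{r_i \leq 1+\e\}$ form the \emph{Venn diagram}. The \emph{plateau} $\{r_i \leq r_0\}$ of each ball meets no other ball. Choose $\chi: [0,\infty) \to [0,1]$ which is smooth on $[0, 1+\e)$, is constant on $[0, r_0]$, has $\chi' < 0$ on $(r_0, 1+\e)$, equals $(1+\e-r)^2$ on $[1, 1+\e]$, and vanishes beyond $1+\e$. Put $h_i = \chi(r_i)$. Label the edges of $T$ by distinct indices, so that each edge $e$ has a ball and a $C^1$ function $h_e$.

Let $\rho$ be the root. Take the flying saucer front of the Legendrian unknot over a large disk, with lower branch $z = f_\rho$ and upper branch $z = g$, where $f_\rho = 0$ and $g > n$ near the Venn diagram. Extend $f_\rho$ to a $C^1$ function on $\R^{n-1}$. Define functions $f_v$ for all vertices by
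$$f_b - f_a = h_e \qquad \text{for every arrow } e: a \to b.$$
Let $\Lambda_v$ be the piecewise smooth Legendrian sphere whose front is the saucer with lower branch $z = f_v$. The \emph{arboreal link} is $\Lambda_T = \bigcup_v \Lambda_v$.

The map $x \mapsto ((1+\e)^2 - r_i^2)_i$ embeds $\R^{n-1}$ in $\R^n$ as a paraboloid enclosing the origin. Radial projection therefore identifies $\R^{n-1}$ with a punctured unit sphere, with coordinates $y_1, \dots, y_n$, and the $i$-th ball becomes the hemisphere $\{y_i \geq 0\}$. Using this identification near the Venn diagram, we parametrize each $\Lambda_v$ by $S^{n-1}$, with the upper branch inside the negative orthant.

\begin{lemma}\label{lem:crit}
Let $x$ be a critical point of $\sum \lambda_i h_i$, where $\lambda_i \in \R$. Suppose that $A = \{i : \lambda_i h_i(x) \neq 0\}$ is nonempty. Then the $\lambda_i$ with $i \in A$ all have the same sign, and $h_i(x) \geq \e^2$ for some $i \in A$.
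\end{lemma}

\begin{proof}
If $x$ lies in a plateau, then $A$ has one element and the claim is clear. Otherwise $\sum_A m_i (x - o_i) = 0$, where $m_i = \lambda_i \chi'(r_i)/r_i \neq 0$. The $o_i$ are affinely independent, so $\sum m_j \neq 0$, and the numbers $\beta_i = m_i / \sum m_j$ are barycentric coordinates of $x$. The $i$-th barycentric coordinate is $(1 + (n-1)\langle x, o_i\rangle)/n$, which is positive on the $i$-th ball. Hence the signs agree. Finally $\sum_A \beta_i r_i^2 = 1 - |x|^2$, so $r_i \leq 1$ for some $i \in A$.
\end{proof}

\subsection{Constructible sheaves in contact geometry}

As in \cite{STZ}, we regard $\R^{2n-1}_\std$ as the set of codirections in $\R^n$ which are negative on $\partial_z$. We write $SS(\FF)$ for the set of codirections in the singular support of $\FF$. For a compact set $\Lambda$, let $\Sh^\infty(\Lambda)$ be the full subcategory of the bounded derived category of sheaves on $\R^n$ formed by the compactly supported objects with $SS(\FF) \sse \Lambda$. Those with perfect stalks form $\Sh(\Lambda)$.

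We use the following facts about a compactly supported $\FF$. None of them requires finite rank, and all depend only on the underlying sheaf of abelian groups.
\begin{itemize}
\item[(S1)] Suppose that, near one of its points, $SS(\FF)$ lies in a smooth isotropic submanifold. Then the submanifold is Legendrian, and $SS(\FF)$ contains a neighborhood of that point in it \cite[6.5.2, 6.5.4]{KS}.
\item[(S2)] If $\phi$ is the time-one map of a compactly supported contact isotopy, then $\phi(SS(\FF))$ is the singular support of a sheaf \cite{GKS}.
\item[(S3)] Let $\psi$ be a $C^1$ submersion. If $-d\psi$ avoids $SS(\FF)$ on $\{a < \psi \leq b\}$, then $R\Gamma(\{\psi > a\}, \FF) \to R\Gamma(\{\psi > b\}, \FF)$ is an isomorphism. If the only exceptions lie on one level $t_0 \in (a,b)$, then the fiber of this map is $R\Gamma(\{\psi = t_0\}, R\Gamma_{\{\psi \leq t_0\}}\FF)$ \cite[5.4.17, 5.4.19]{KS}.
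\item[(S4)] Suppose that, over an open set of $\R^n$, $SS(\FF)$ lies in a Legendrian whose front is the product of a zig-zag and a disk. Then $\FF$ is locally constant there. Indeed, the three strands give maps $A_0 \to A_1 \to A_2 \to A_3$, the cusps make $A_0 \to A_2$ and $A_1 \to A_3$ quasi-isomorphisms \cite[Section 3.3]{STZ}, and so all three maps are quasi-isomorphisms.
\end{itemize}

\subsection{Loose Legendrians}

Let $(Z_0, \Gamma_0)$ be the standard closed box in $\R^3_\std$ containing a Legendrian arc with zig-zag front. A contactomorphic copy of this pair is a \emph{zig-zag ball}. A \emph{loose chart} is a contactomorphic copy of the pair
$$\big(Z_0 \times \{|q|, |p| \leq c\},\ \Gamma_0 \times \{|q| \leq c,\ p = 0\}\big) \sse \R^3_\std \times T^*\R^{n-2},$$
where $c$ is a fixed large constant. By rescaling $q$ and $p$, the product of any zig-zag ball with the whole cotangent bundle of any $(n-2)$-disk contains a loose chart. A connected Legendrian is \emph{loose} if it has a loose chart.

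We quote the $h$-principle from \cite{M1}; see also \cite[Chapter 7]{CE} and \cite[Proposition 2.1]{EM}.

\begin{thm}\label{thm:h}
Consider proper embeddings of a connected manifold into a contact manifold of dimension at least $5$.
\begin{enumerate}
\item In any neighborhood of a point, a Legendrian can be changed by a formal Legendrian isotopy into a Legendrian which has a loose chart in that neighborhood. If the original front is a graph there, the new front can be taken to contain the product of a zig-zag and a disk, meeting no other part of the front. This is called stabilization.
\item A formal Legendrian embedding which is genuine outside a compact set is formally isotopic, with compact support, to a loose Legendrian embedding.
\item Two loose Legendrian embeddings which are formally isotopic with compact support are related by a compactly supported contact isotopy.
\end{enumerate}
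\end{thm}

\begin{definition}
A \emph{sheet} of a closed set $\Lambda$ is a connected smooth Legendrian $E$ which is an open subset of $\Lambda$. It is \emph{loose rel $\Lambda$} if it has a loose chart $U$ with $U \cap \Lambda \sse E$. A cell $D$ is \emph{loose rel $\Lambda$} if every sheet of $\Lambda$ contained in $D$ is. The set $\Lambda$ is \emph{loose} if all its sheets are loose rel $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:move}
Let $E$ be a sheet of $\Lambda$.
\begin{enumerate}
\item If $E$ is loose rel $\Lambda$, then so is every sheet $E' \sse E$.
\item Suppose that, near some point, $\Lambda$ is a smooth Legendrian half-space whose interior lies in $E$. Then $E$ is loose rel $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A loose chart meets $E$ in a compact disk. Move this disk into $E'$ by a compactly supported isotopy of $E$, and extend to a contact isotopy supported away from $\Lambda \sm E$.

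(2) In a small Darboux ball, extend the half-space to a smooth Legendrian disk, and stabilize the disk away from $\Lambda$. By (1), applied within the ball, the stabilized disk has a loose chart which meets it only in $E$.
\end{proof}

\section{Pruning}\label{sec:prune}

By Lemma \ref{lem:crit}, $f_u$ and $f_v$ have the same $1$-jet at $x$ exactly when $h_e(x) = 0$ for every edge $e$ on the path from $u$ to $v$. This determines the cell structure of $\Lambda_T$, as follows.

For a subtree $S$ and a vertex $v \in S$, let $D_S \sse \Lambda_v$ be the set where $y_e < 0$ for the edges of $S$ and $y_e > 0$ for the edges with exactly one end in $S$. It does not depend on $v$. These \emph{cells} are connected, pairwise disjoint, and open in $\Lambda_T$. They are only piecewise smooth, because $\chi$ is not $C^2$. Cutting them along all of the spheres $\{y_e = 0\}$ gives the \emph{faces}, which are sheets of $\Lambda_T$. The rest of $\Lambda_T$ is stratified by finitely many smooth isotropic submanifolds of dimension at most $n-2$.

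Near a point where exactly one $y_e$ vanishes, $\Lambda_T$ is a union of smooth Legendrian half-spaces with a common boundary. There are two possibilities.
\begin{itemize}
\item[--] At a \emph{crease}, two faces of one cell meet. Any two faces of a cell are joined by a chain of creases.
\item[--] At a \emph{wall}, faces of $D_S$, $D_{S_1}$ and $D_{S_2}$ meet, where $S = S_1 \sqcup S_2$ and $e$ joins $S_1$ to $S_2$. Every such decomposition of a subtree occurs at some wall.
\end{itemize}

\begin{lemma}\label{lem:cells}
For $\FF \in \Sh^\infty(\Lambda_T)$, the set $SS(\FF)$ is the closure of a union of cells. It is empty only if $\FF = 0$.
\end{lemma}

\begin{proof}
By (S1), each face is contained in $SS(\FF)$ or disjoint from it. Again by (S1), $SS(\FF)$ is not a half-space near any point, so it contains both faces at a crease or neither. If $SS(\FF)$ had points outside the closure of the cells it contains, then one such point, in a stratum of largest possible dimension, would violate (S1). A locally constant sheaf with compact support is zero.
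\end{proof}

For each $S$ choose a point $x_S$ near the Venn diagram, with $y_e > 0$ for the edges having exactly one end in $S$ and with all other $y_i < 0$. For $v \in S$ and $u \notin S$ we have $f_u - f_v = \pm h_e \neq 0$ at $x_S$, for a single edge $e$. So the front of $D_S$ over $x_S$ is smooth and isolated from the rest of the front. Let $\mu_S(\FF)$ be the cone of the map from the stalk just below it to the stalk just above it. Then $D_S \sse SS(\FF)$ if and only if $\mu_S(\FF) \neq 0$.

\begin{lemma}\label{lem:obstruct}
If $D_S$ is loose rel $\Lambda$ and $\FF \in \Sh^\infty(\Lambda)$, then $SS(\FF)$ is disjoint from $D_S$.
\end{lemma}

\begin{proof}
Otherwise $D_S \sse SS(\FF) \sse \Lambda$. Let $E$ be the face of $D_S$ over $x_S$, and stabilize it near that point to get $E'$. Apply Theorem \ref{thm:h}(3) in the complement of $\Lambda \sm E$. We obtain a contact isotopy which fixes $\Lambda \sm E$ and carries $E$ to $E'$. By (S2), some sheaf has singular support containing $E'$ and contained in $(\Lambda \sm E) \cup E'$. This contradicts (S4).
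\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shmod}]
Let $U_v = \{f_v < z \leq g\}$ be the region inside the front of $\Lambda_v$, and let $P_v$ be the constant sheaf $\kk$ on $U_v$, extended by zero. Then $SS(P_v) = \Lambda_v$, and an arrow $a \to b$ gives an inclusion $P_b \to P_a$. For a representation $V$ put
$$\Phi(V) = \Big[\ \bigoplus_v P_v \otimes V_v \longrightarrow \bigoplus_{e: a \to b} P_a \otimes V_b\ \Big].$$
The $e$-component of the differential is the map $V_a \to V_b$ minus the inclusion $P_b \to P_a$. Extend $\Phi$ to complexes by totalization. Now $\mu_S(P_v)$ is $\kk$ for $v \in S$ and is zero otherwise. Hence
$$\mu_S(\Phi(V)) = \Big[\ \bigoplus_{v \in S} V_v \longrightarrow \bigoplus_{e: a \to b,\ a \in S} V_b\ \Big] = \RHom(M_S, V).$$
Together with Lemma \ref{lem:cells}, this proves the first assertion.

\emph{Full faithfulness.} Let $I_v$ be the indecomposable injective representation at $v$. The complex $\Phi(V)$ is the standard injective resolution of $V$ with each $I_v$ replaced by $P_v$, so $\Phi(I_v) \cong P_v$. We must show that $\RHom(P_u, P_v)$ is $\kk$ if there is a directed path from $v$ to $u$, and is zero otherwise.

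This complex is the cohomology of the pair $(U_u, U_u \sm U_v)$. The set $U_u$ is contractible, and $U_u \sm U_v$ is homotopy equivalent to $\{f_v > f_u\} \sse \R^{n-1}$. Write $f_v - f_u = h^+ - h^-$, where $h^+$ and $h^-$ are sums of $h_e$ over disjoint sets of edges. If the path from $v$ to $u$ is directed, then $h^+ = 0$ and $\{f_v > f_u\}$ is empty. Otherwise $h^+ \neq 0$. By Lemma \ref{lem:crit}, none of the functions $h^+ - s h^-$ with $s \in [0,1]$ has a critical value in $(0, \e^2)$. Hence $\{f_v > f_u\}$ is homotopy equivalent to $\{h^+ > 0\}$. This is a union of balls containing the origin, so it is contractible, as required.

\emph{Essential surjectivity.} We show by induction on $T$ that the $P_v$ generate $\Sh(\Lambda_T)$ as a triangulated category. If $T = \{\rho\}$, any $\FF$ is zero outside the saucer and constant inside it, and its stalk at a point of the front is the stalk just below. So $\FF$ is a sum of shifts of $P_\rho$.

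Otherwise let $w \neq \rho$ be a leaf, joined to $u$ by the edge $e$. Let $L$ be the cone of the inclusion between $P_u$ and $P_w$. It is a shift of $\Phi(M_S)$ for some subtree $S$, so $\RHom(L, L) = \kk$. Suppose first that $e: u \to w$. We claim that
\begin{equation}\label{eq:leaf}
\RHom(L, \FF) \cong \mu_{\{w\}}(\FF)[-1].
\end{equation}
Write $H(f) = R\Gamma(\{z > f\}, \FF)$. The left side of \eqref{eq:leaf} is the fiber of $H(f_u) \to H(f_w)$. Fix a small $\delta > 0$, and put
$$\tau_t = f_u + t h_e + (1+t)\delta, \qquad 0 \leq t \leq 1.$$
By Lemma \ref{lem:crit}, the Legendrians $j^1(f_v + s)$ with $0 < s \leq 2\delta$ miss $\Lambda_T$. So by (S3) we may replace $f_u$ and $f_w$ by $\tau_0$ and $\tau_1$.

The graphs of the $\tau_t$ are level sets of $\psi = (z - f_u - \delta)/(h_e + \delta)$. For small $\delta$ they are nowhere tangent to the upper branch. If $j^1\tau_t$ meets $j^1 f_v$, then $f_v - f_u - t h_e$ has the critical value $(1+t)\delta \in (0, \e^2)$. For $v \neq w$ every positive coefficient in this function equals $1$, so Lemma \ref{lem:crit} rules this out. For $v = w$ it happens at exactly one time $t_0$. At that time $\tau_{t_0} \geq f_w$, with equality exactly on the plateau of $e$.

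Near this part of the front, $\FF$ receives a map from a constant sheaf whose cone is $\mu_{\{w\}}(\FF)$ placed on $\{z > f_w\}$. So on the level $t_0$, the sheaf $R\Gamma_{\{\psi \leq t_0\}}\FF$ is constant with stalk $\mu_{\{w\}}(\FF)[-1]$ over the plateau, and is zero elsewhere. The plateau is a closed ball, so (S3) gives \eqref{eq:leaf}.

Let $\FF'$ be the cone of $\RHom(L, \FF) \otimes L \to \FF$. Then $\RHom(L, \FF') = 0$, so $SS(\FF') \sse \Lambda_T \sm D_{\{w\}} = \Lambda_{T \sm \{w\}}$, and the inductive hypothesis applies to $\FF'$.

If instead $e: w \to u$, apply Verdier duality and the reflection $z \mapsto -z$. This reverses all arrows and turns the saucer over, which does not affect the proof of \eqref{eq:leaf}. We find that $\RHom(\FF, L)$ is dual to a shift of $\mu_{\{w\}}(\FF)$. Now take $\FF'$ to be the fiber of $\FF \to \RHom(\FF, L)^* \otimes L$, and conclude as before.
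\end{proof}

\section{Localization of quivers}\label{sec:algebra}

We work over a field $\kk$. The path algebra of $T$ is hereditary, so every complex of representations is the direct sum of its shifted cohomologies. In particular, a complex is orthogonal to $S$ if and only if all of its cohomologies are. We write $\langle M, V \rangle = \dim \Hom(M,V) - \dim \Ext^1(M,V)$ for the Euler form. It depends only on dimension vectors, it is nondegenerate, and $\langle M_S, M_S\rangle = 1$.

A map $M_S \to M_{S'}$ is a single scalar on the connected set $S \cap S'$. A nonzero map exists exactly when $S \rs S'$. Its image is then $M_{S \cap S'}$. Its kernel and cokernel are the sums of the $M_A$ over the components $A$ of $S \sm S'$ and of $S' \sm S$, respectively.

Call a family $\BB$ of subtrees \emph{independent} if no two distinct members satisfy $B \rs B'$. Let $\Filt(\BB)$ consist of the representations having a finite filtration with quotients $M_B$, $B \in \BB$. Let $\thick(W)$ be the thick subcategory of the derived category generated by the $M_S$ with $S \in W$.

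\begin{lemma}\label{lem:atoms}
For every $W$ there is an independent family $\BB$ with $\ol \BB = \ol W$. For any such $\BB$, the following are equivalent:
\begin{enumerate}
\item $S \in \ol W$;
\item $M_S \in \thick(W)$;
\item $M_S \in \Filt(\BB)$;
\item $S$ is a disjoint union of members of $\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\BB$ consist of the members of $\ol W$ which are not disjoint unions of smaller members. It is independent by (C2). Every member of $\ol W$ is a disjoint union of members of $\BB$, so repeated use of (C1) gives $\ol \BB = \ol W$.

The subtrees $S$ with $M_S$ in a given thick subcategory form a saturated family. Indeed, (C1) is an extension, and (C2) holds because the cone of a map of representations is the sum of its cokernel and its shifted kernel. This proves (1)$\Rightarrow$(2), and also that $\thick(W) = \thick(\BB)$.

The $M_B$ have only scalar endomorphisms, and there are no nonzero maps between distinct ones. By Ringel's simplification theorem \cite{Rin}, $\Filt(\BB)$ is then closed under kernels, cokernels and extensions. So the bounded complexes with cohomology in $\Filt(\BB)$ form a thick subcategory, which proves (2)$\Rightarrow$(3). Comparing dimension vectors gives (3)$\Rightarrow$(4), and (C1) gives (4)$\Rightarrow$(1).
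\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
The $M_S$ are compact in the unbounded derived category of all representations. By \cite[Lemma 1.7, Theorem 2.1]{Nee}, the localizing subcategory generated by a set of compact objects is the left orthogonal of its right orthogonal, and the compact objects in it form the thick subcategory generated by that set. So $M_S \in \thick(W)$ if and only if every complex orthogonal to $W$ is orthogonal to $S$. Pass to cohomology and apply Lemma \ref{lem:atoms}.
\end{proof}

We turn to finite rank. Call $W$ \emph{detectable} if, for each $S \notin \ol W$, some finite-dimensional representation is orthogonal to $W$ but not to $S$. This depends only on $\ol W$. Call $T$ \emph{good} if every family is detectable. Every family is of the form $W(\Lambda)$. So by Proposition \ref{prop:shmod}, Theorem \ref{thm:finite}(1) amounts to the classification of good trees.

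For $\theta: T \to \R$ and a set of vertices $N$, let $\theta(N) = \sum_{v \in N} \theta(v)$. Write $N < B$ if $N \subsetneq B$ are subtrees and $M_N$ is a subrepresentation of $M_B$. Following King \cite{K}, say that $\theta$ \emph{stabilizes} $\BB$ if $\theta(B) = 0$ and $\theta(N) > 0$ whenever $B \in \BB$ and $N < B$. The next proof uses the determinantal semi-invariants of Schofield \cite{Sch}.

\begin{lemma}\label{lem:stable}
An independent family $\BB$ is detectable if and only if some $\theta$ stabilizes it.
\end{lemma}

\begin{proof}
Let $V$ be finite-dimensional and orthogonal to $\BB$, and put $\theta_V = \langle \,\cdot\,, V\rangle$. If $N < B \in \BB$, then $\Ext^1(M_N, V)$ is a quotient of $\Ext^1(M_B, V) = 0$. Hence
\begin{equation}\label{eq:theta}
\theta_V(B) = 0, \qquad \theta_V(N) = \dim \Hom(M_N, V) \geq 0.
\end{equation}
By independence, no $M_{B'}$ with $B' \in \BB$ has a nonzero map to $M_N$. So $N \notin \ol\BB$ by Lemma \ref{lem:atoms}. If $\BB$ is detectable, then for each such $N$ we can choose $V$ with $\theta_V(N) > 0$. The sum of these weights stabilizes $\BB$.

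Conversely, let $\theta$ stabilize $\BB$. We may take it to be integral. Write $\theta(v) = m_v - m'_v$ with $m_v, m'_v \geq 1$, and consider two-term complexes
$$\phi: \bigoplus_v I_v^{m_v} \longrightarrow \bigoplus_v I_v^{m'_v}.$$
Such a $\phi$ is a matrix with $m_v$ columns and $m'_v$ rows over each vertex $v$. An entry with row over $u$ and column over $v$ is a free variable if there is a directed path from $u$ to $v$, possibly of length zero. All other entries vanish. The complex $\RHom(M_S, \phi)$ is the submatrix $\phi_S$ formed by the rows and columns over $S$.

For $B \in \BB$ the matrix $\phi_B$ is square. We claim that any nonempty proper set of $j$ of its columns has nonzero entries in more than $j$ rows. These rows are the ones over a set $Q \sse B$ which is closed under predecessors in $B$, and the $j$ columns also lie over $Q$. If $Q = B$, the claim is clear. Otherwise $\theta(Q) = -\theta(B \sm Q) < 0$, so there are more rows than columns over $Q$. This proves the claim. By a theorem of Frobenius, a square matrix of independent variables and zeros with this property has nonzero irreducible determinant \cite[Section 9.2]{BR}.

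Let $S \notin \ol \BB$. We want a value of $\phi$ over $\ol\kk$ for which every $\phi_B$ is invertible and $\phi_S$ is not. If $\phi_S$ is not square, or if $\det \phi_S$ vanishes identically, a generic value works. Otherwise $\det \phi_S$ has degree one in each row over $S$, and degree zero in all other rows. If it were a constant times a product of polynomials $\det \phi_B$, those $B$ would therefore partition $S$, contrary to Lemma \ref{lem:atoms}. So it has some other irreducible factor, and the Nullstellensatz provides the desired value. This value is defined over a finite extension of $\kk$. Restrict scalars to $\kk$ and pass to cohomology.
\end{proof}

The following lemma is close to results of \cite{IPT}. We give a direct proof.

\begin{lemma}\label{lem:tame}
Dynkin and Euclidean trees are good.
\end{lemma}

\begin{proof}
Let $\BB$ be independent. For each $N < B_0 \in \BB$ we will find a weight which vanishes on $\BB$, is nonnegative on every $N' < B \in \BB$, and is positive on $N$. The sum of these weights stabilizes $\BB$.

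Form a directed graph on $\BB$, with an arrow from $B$ to $B'$ when $\Ext^1(M_B, M_{B'}) \neq 0$. It has no loops. Suppose that $K$ is a simple directed cycle, and let $d$ be the sum of the dimension vectors of its members. Then
$$\langle d, d\rangle = |K| - \sum_{B, B' \in K} \dim \Ext^1(M_B, M_{B'}) \leq 0.$$
The quadratic form $\langle d, d \rangle$ is positive semidefinite for these trees. So equality holds, and $d$ lies in the radical of the symmetrized form. Equality shows that each member of $K$ has exactly one extension by a member of $K$, so $\langle M_B, d \rangle = 0$ for $B \in K$. For $B \notin K$, the numbers $\langle M_B, d\rangle$ and $\langle d, M_B \rangle$ are nonpositive with sum zero, so both vanish. Thus $K$ is a connected component of the graph, and the weight $\theta_K = \langle \,\cdot\,, d\rangle = -\langle d, \,\cdot\, \rangle$ vanishes on $\BB$. For $N' < B \in \BB$ we have
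$$\theta_K(N') = \sum_{B' \in K} \dim \Ext^1(M_{B'}, M_{N'}) \geq 0.$$
So we are done unless $\Ext^1(M_{B'}, M_N) = 0$ for every $B'$ lying on a cycle.

In that case put $V_0 = M_N$, and form the universal extensions
$$0 \to V_i \to V_{i+1} \to \bigoplus_{B \in \BB} M_B \otimes \Ext^1(M_B, V_i) \to 0.$$
Inductively, $\Hom(M_B, V_{i+1}) = 0$ and $\Ext^1(M_B, V_{i+1}) \cong \Ext^1(M_B, V_{i+1}/V_i)$ for all $B \in \BB$. Hence, if $\Ext^1(M_B, V_i) \neq 0$, there is a directed path of length $i$ from $B$ to some $B'$ with $\Ext^1(M_{B'}, M_N) \neq 0$. Such a path meets no cycle, so $i < |\BB|$. Therefore $V = V_{|\BB|}$ is orthogonal to $\BB$. It contains $M_N$, so $\theta_V$ is the required weight by \eqref{eq:theta}.
\end{proof}

Now let $T$ be a spider, with legs of lengths $\ell_1, \dots, \ell_m$. Whether $T$ is good does not depend on its orientation. Indeed, any two orientations are related by reflections at sources and sinks other than the centre, and these induce derived equivalences \cite{BGP}. At a vertex with at most two neighbors, the reflection $d_v \mapsto \sum_{u \sim v} d_u - d_v$ permutes the dimension vectors of the $M_S$ up to sign. So the equivalence permutes the $M_S$ up to shift, and Lemma \ref{lem:atoms} applies. We orient all edges away from the centre.

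A subtree containing the centre is a tuple $a = (a_1, \dots, a_m)$ with $0 \leq a_i \leq \ell_i$. Any other subtree is an interval $(b, b']$ in a leg. The family $\BB$ is independent exactly when the following hold:
\begin{itemize}
\item[--] its tuples form an antichain for the product order;
\item[--] two of its intervals in one leg are disjoint, or are nested with both ends distinct;
\item[--] no coordinate $a_i$ of one of its tuples lies in one of its intervals in leg $i$.
\end{itemize}
Every weight can be written using functions $X_i$ on $\{0, \dots, \ell_i\}$, as
$$\theta(a) = \sum_i X_i(a_i), \qquad \theta((b,b']) = X_i(b') - X_i(b).$$
The subtrees $N < a$ are the intervals $(c, a_i]$. The subtrees $N < (b,b']$ are the intervals $(c, b']$ with $b < c < b'$.

\begin{lemma}\label{lem:tripod}
A spider with legs of lengths $1, \ell_2, \ell_3$ is good.
\end{lemma}

\begin{proof}
Let $\BB$ be independent. We first find strictly increasing functions $X_i$ for which $\sum X_i(a_i) = 0$ on the tuples of $\BB$. This step is a variant of the Scott--Suppes theorem on semiorders \cite{SS}.

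For small $\eta > 0$ put $\lambda(s) = \min(\eta s, s/\eta)$. This function is superadditive. Define increasing homeomorphisms of $\R$ by
$$\alpha(t) = \max_{(0,b,c) \in \BB} \big(\lambda(t-b) - c\big), \qquad \beta(t) = \min_{(1,b',c') \in \BB} \big(-\lambda(b'-t) - c'\big).$$
If one of the index sets is empty, use the relation $\beta = \alpha + 1$ instead. If both are empty, there is nothing to prove in this step.

Since the tuples form an antichain, $\alpha(b) = -c$ for $(0,b,c) \in \BB$, and $\beta(b') = -c'$ for $(1,b',c') \in \BB$. Moreover $b \leq b'$ forces $c > c'$, so
$$\beta - \alpha \geq \min \big(c - c' - \lambda(b'-b)\big) > 0.$$
Thus $\alpha^{-1}\beta$ moves every point to the right, and so it is conjugate to a translation. Choose an increasing homeomorphism $Y$ with $Y\alpha^{-1}\beta = Y + 1$. Then we may take $X_1(a) = a$, $X_2 = Y$, and $X_3(c) = -Y\alpha^{-1}(-c)$.

It remains to account for the intervals. In leg $i$, let $j(c)$ be the largest integer $j \leq c$ which lies in no interval of $\BB$. Let $d(c)$ be the number of intervals $(b,b']$ of $\BB$ with $b < c < b'$. Replace $X_i(c)$ by $X_i(j(c)) - d(c)$. At a coordinate $a_i$ of a tuple of $\BB$ the value is unchanged, and it still exceeds all earlier values. For an interval $(b,b']$ of $\BB$, the function $j$ is constant on $[b,b']$, while $d(b) = d(b') < d(c)$ for $b < c < b'$. So the new weight stabilizes $\BB$.
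\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The listed trees are good by Lemmas \ref{lem:tame} and \ref{lem:tripod}. For the converse, consider the following antichains of tuples in three spiders.
$$\begin{array}{l|l}
\text{lengths of legs} & \BB \\ \hline
1,1,1,1,1 & 11000,\ 10100,\ 01100,\ 10010,\ 01001,\ 00111\\
2,1,1,1 & 2100,\ 2010,\ 0101,\ 1011\\
2,2,3 & 013,\ 103,\ 022,\ 202,\ 121,\ 210
\end{array}$$
Suppose that $\theta$ vanishes on $\BB$, and put $\xi_i(a) = X_i(a) - X_i(0)$.

In the first row, the first five tuples force all of the $\xi_i(1)$ to be equal. The last tuple then forces them to vanish, so $\theta = 0$. In the second row, the first two tuples give $\xi_2(1) = \xi_3(1)$, and the last two then give $\xi_1(1) = 0$. So $1011$ is not stabilized. In the third row, the first four tuples give $\xi_1 = \xi_2$, and the last two then give $\xi_3(1) = 0$. So $121$ is not stabilized. By Lemma \ref{lem:stable}, none of the three spiders is good.

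Contracting edges preserves goodness. Indeed, the preimages of the members of an independent family are independent, and a weight which stabilizes them can be summed over the fibers of the contraction. A tree with at least five leaves contracts onto the first spider. A tree with exactly four leaves, other than $\wt D_m$, has a leaf next to a bivalent vertex, so it contracts onto the second. A tree with exactly three leaves which is not on our list has all legs of length at least two and some leg of length at least three, so it contracts onto the third. This proves (1).

For (2), take $\BB$ from the first row, and remove its six cells from $\Lambda_T$ to get $\Lambda$. No two members of $\BB$ are disjoint, so $\ol\BB = \BB$. By Theorem \ref{thm:main}, none of the remaining $31$ cells is loose. On the other hand, a finite-dimensional representation $V$ orthogonal to $\BB$ has $\theta_V = 0$, and so $V = 0$. By Proposition \ref{prop:shmod}, $\Sh(\Lambda) \cong 0$.
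\end{proof}

\section{Criteria for looseness}\label{sec:loose}

We begin with a geometric model for rule (C2). Suppose that $S \rs S'$, and put $C = S \cap S'$. Let $\EE^+$ be the set of edges from $C$ to $S \sm C$, and let $\EE^-$ be the set of edges from $S' \sm C$ to $C$. Put $\EE = \EE(S,S') = \EE^+ \cup \EE^-$. Each $e \in \EE$ attaches one component $A_e$ of $(S \cup S') \sm C$ to $C$.

Assume that $|\EE| \geq 2$, and split $\EE$ into nonempty sets $\EE_1$ and $\EE_2$ as follows.
\begin{itemize}
\item[--] If $\EE^+$ and $\EE^-$ are both nonempty, put $\EE_1 = \EE^-$, $\EE_2 = \EE^+$, and $S'' = C$. This is the \emph{mixed} case.
\item[--] Otherwise take any splitting, and put $S'' = C \cup \bigcup_{e \in \EE_2} A_e$. This is the \emph{pure} case.
\end{itemize}
In both cases $S \rs S'' \rs S'$, and the sets $\EE(S,S'')$ and $\EE(S'',S')$ are $\EE_1$ and $\EE_2$ in some order.

\begin{lemma}\label{lem:slice}
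There are an embedded arc $\gamma$ in $\R^{n-1}$ and times $t_1 < t_2 < t_3 < t_4$ with the following properties.
\begin{enumerate}
\item For $i = 1, 2$, the functions $h_e \circ \gamma$ with $e \in \EE_i$ all equal one function $H_i$. The arc enters their balls transversally at $t_i$ and leaves them transversally at $t_{i+2}$.
\item $H_1 - H_2$ has exactly one zero in $(t_2, t_3)$, and this zero is simple.
\item Along $\gamma$ we have $y_e > 0$ for the edges with exactly one end in $S \cup S'$, and $y_e < 0$ for all other edges outside $\EE$.
\item Some open strip in $\gamma \times \R$ contains the graphs of the $f_v$ with $v \in S \cup S'$, and meets no other part of the front.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\EE| < n$. There is a point $x$ with $y_e = 0$ for $e \in \EE$ and with the signs prescribed in (3). Near $x$, the functions $1 + \e - r_e$ with $e \in \EE$ are part of a coordinate system. Let $\gamma$ be an arc on which they equal $\eta \cos t$ for $e \in \EE_1$ and $\eta \sin t$ for $e \in \EE_2$, with the other coordinates constant and $-2\pi/3 < t < 7\pi/6$. For small $\eta$ this gives (1)--(3). If $c \in C$ and $v \notin S \cup S'$, then $f_v - f_c = \pm h_e \neq 0$ at $x$ for a single edge $e$. So (4) also holds for small $\eta$.

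Suppose that $|\EE| = n$. Then $\EE$ contains every edge of $T$, so (3) is vacuous, and for (4) we only need to stay below the upper branch. Let $\gamma$ run at unit speed along the line from the barycenter of $\{o_e\}_{e \in \EE_1}$ to that of $\{o_e\}_{e \in \EE_2}$, with $\gamma(0) = 0$. For some $a, b > 0$ we have
$$r_e^2 = 1 + t^2 + 2at \quad (e \in \EE_1), \qquad r_e^2 = 1 + t^2 - 2bt \quad (e \in \EE_2).$$
Solving $r_e = 1+\e$ gives $t_1 < t_2 < 0 < t_3 < t_4$. We restrict $\gamma$ to a small neighborhood of $[t_1, t_4]$. The plateaus avoid the overlaps of the balls, so the only zero of $H_1 - H_2$ in $(t_2, t_3)$ is $t = 0$. It is simple because $\chi'(1) \neq 0$.
\end{proof}

\begin{lemma}\label{lem:chart}
There are faces $E \sse D_S$, $E' \sse D_{S'}$ and $E'' \sse D_{S''}$ with the following property. Over any neighborhood of $\gamma$, the face $E''$ has a loose chart $U$ with $U \cap \Lambda_T \sse E \cup E' \cup E''$.
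\end{lemma}

\begin{proof}
Fix $c \in C$ and put $F = f_c \circ \gamma$. If $v \in A_e$ and $e \in \EE_i \cap \EE^\pm$, then $f_v \circ \gamma = F \pm H_i$. For $t$ different from the $t_j$, the point of $j^1 f_c$ over $\gamma(t)$ lies in the cell of the subtree $C \cup \bigcup\{A_e : e \in \EE,\ y_e(\gamma(t)) < 0\}$.

In the mixed case, restrict $\gamma$ to $I = (t_1, t_4)$. The part of $j^1 f_c$ over $t < t_2$ lies in a face $E$ of $D_S$, and the part over $t > t_3$ lies in a face $E'$ of $D_{S'}$. After removing them, the front in the strip consists of the graphs of
$$F - H_1 \ \ (t \leq t_3), \qquad F \ \ (t_2 \leq t \leq t_3), \qquad F + H_2 \ \ (t \geq t_2).$$
This is a zig-zag.

In the pure case, restrict $\gamma$ to the interval $I$ where $t < t_3$. The parts of $j^1 f_c$ over $t < t_1$ and over $t > t_2$ lie in faces $E$ and $E'$ of $D_S$ and $D_{S'}$, in some order. After removing them, the front in the strip consists of the graphs of
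$$F \pm H_1 \ \ (t \geq t_1), \qquad F \ \ (t_1 \leq t \leq t_2), \qquad F \pm H_2 \ \ (t \geq t_2),$$
where the two signs agree. This is a cusp whose two branches then cross once.

Let $\Gamma \sse J^1 I$ be the Legendrian arc with this front. It has two possible corners, at the ends of its middle segment. Many sheets of $\Lambda_T$ may lie over its outer segments, but over the open middle segment there is just one. It belongs to a face $E''$ of $D_{S''}$. We now find a zig-zag ball which meets $\Gamma$ only in the middle segment, and then thicken it.

\emph{Step 1: rounding the corners.} Near each corner there are contact coordinates in which $\Gamma$ is the $1$-jet of a $C^1$ function. At $t_2$ in the pure case, the given coordinates have this property, and we smooth the function. At a cusp, take $y = \sqrt{H_i}$ as the base coordinate and subtract a smooth function from $z$. The front becomes $\{z = 0\} \cup \{z = y^2\}$ over $y \geq 0$. Putting $u = p - y$ and $z' = z - uy - y^2/2$, we have
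$$dz - p\,dy = dz' + y\,du,$$
and $\Gamma$ is the Legendrian lift of $\{y = |u|\}$. On a small interval, replace $|u|$ by a smooth even function with the same integral and with a single, nondegenerate, critical point. This produces an ordinary cusp and no new crossing.

We obtain a smooth arc $\wt\Gamma$. If the changes are small enough, $\Gamma$ and $\wt \Gamma$ differ only in compact subsets of two small disjoint open Darboux boxes. In each box, $\wt\Gamma$ is the zero section.

\emph{Step 2: a zig-zag ball for $\wt\Gamma$.} In the mixed case $\wt\Gamma$ visibly has a zig-zag ball over the strip. It has one in the pure case too. Indeed, take a cusp with a zig-zag on one branch. Push a cusp of the zig-zag across the other branch by a Reidemeister move of type II, and then remove the resulting swallowtail by a move of type I. The result is a cusp whose branches cross once, and these moves can be reversed inside the strip.

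As in Lemma \ref{lem:move}(1), move the ball along $\wt\Gamma$ until it meets $\wt\Gamma$ only in the open middle segment, outside the closures of the two boxes. Call it $\wt Z$. In particular $\wt Z$ misses the centres of the boxes.

\emph{Step 3: restoring the corners.} In each box, cut off the Hamiltonian of the contact contraction $(x,p,z) \mapsto (e^{-s}x, e^{-s}p, e^{-2s}z)$ near the boundary. The resulting flow $\phi_s$ preserves $\wt\Gamma$. It draws the difference between $\Gamma$ and $\wt\Gamma$ into arbitrarily small neighborhoods of the two centres. So for large $s$ we have $\wt Z \cap \phi_s(\Gamma) = \wt Z \cap \wt\Gamma$. Then $Z = \phi_s^{-1}(\wt Z)$ is a zig-zag ball for $\Gamma$ over the strip. It meets $\Gamma$ only over a compact interval $J$ inside the open middle segment.

\emph{Step 4: thickening.} Choose tubular coordinates $(t,q) \in I \times D^{n-2}$ along $\gamma$. The part of $\R^{2n-1}_\std$ over this tube is $J^1 I \times T^*D^{n-2}$. Let $\kappa(t)$ be a cutoff function which is supported in the open middle interval and equals $1$ near $J$. Subtract the $1$-jet of
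$$\kappa(t)\big(f_c(t,q) - f_c(t,0)\big).$$
For small $q$ this function is smooth, so this is a contactomorphism. It does not change the $J^1 I$ coordinates at $q = 0$. Over a neighborhood of $J$, it turns $E''$ into the product of $\Gamma$ with the zero section.

Remove this open product piece from the compact set $\Lambda_T \sm (E \cup E')$. What is left misses $Z \times T^*_0 D^{n-2}$. By compactness it misses $Z \times T^*D_\delta$ for every sufficiently small disk $D_\delta$ around $q = 0$. Inside $Z \times T^*D_\delta$, the face $E''$ is the product of $Z \cap \Gamma$ with the zero section. So this set contains the required loose chart.
\end{proof}

The next lemma allows us to disregard sheets which are already known to be loose.

\begin{lemma}\label{lem:induct}
Let $E, E_1, \dots, E_m$ be pairwise disjoint sheets of a closed set $\Lambda$. Suppose that each $E_i$ is loose rel $\Lambda$, and that $E$ is loose rel $\Lambda \sm \bigcup E_i$. Then $E$ is loose rel $\Lambda$.
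\end{lemma}

\begin{proof}
Restoring the $E_i$ one at a time, we may assume that $m = 1$. Let $U$ be a loose chart for $E$ with $U \cap \Lambda \sse E \cup E_1$. It has a relatively compact neighborhood $U'$, whose closure meets $\Lambda$ only in $E \cup E_1$, such that $(U', U' \cap E)$ is diffeomorphic to $(\R^{2n-1}, \R^{n-1})$. Hence there is a smooth isotopy $\psi_t$, compactly supported in $U'$ and preserving $E$, which shrinks $U$ into a small neighborhood of a point of $E$. We choose this neighborhood to be disjoint from $E_1$.

Let $Y$ be the complement of $\Lambda \sm E_1$. The sheet $E_1$ is properly embedded and loose in $Y$. The family $\psi_t^{-1}(E_1)$ is a compactly supported smooth isotopy in $Y$, and it ends in $Y \sm U$. By homotopy lifting, it underlies a compactly supported formal Legendrian isotopy. Apply Theorem \ref{thm:h}(2) in $Y \sm U$. We get a loose Legendrian $E_1' \sse Y \sm U$ which is formally isotopic to $E_1$ in $Y$, with compact support. By Theorem \ref{thm:h}(3), a compactly supported contactomorphism $\phi$ of $Y$ carries $E_1$ to $E_1'$. Extend $\phi$ by the identity. Then $\phi^{-1}(U)$ is a loose chart for $E$ which misses $\Lambda \sm E$.
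\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loose}]
For each pair $S \rs S'$ with $|\EE(S,S')| \geq 2$, fix an arc as in Lemma \ref{lem:slice}. There are finitely many such arcs, and $n - 1 \geq 2$. So for each $S \in W(\Lambda)$ we can choose a small closed ball in a face of $D_S$ which misses $\Lambda$, and whose projection to $\R^{n-1}$ misses the closures of all the arcs. Remove the interiors of these balls from $\Lambda_T$ to get a closed set $\Lambda^+ \supseteq \Lambda$. By the faces of $\Lambda^+$ we mean the faces of $\Lambda_T$ with the closed balls removed. They are connected, so they are sheets of $\Lambda^+$.

Let $\LL$ be the family of subtrees $S$ such that all faces of $\Lambda^+$ in $D_S$ are loose rel $\Lambda^+$. We show that $\LL$ contains $W(\Lambda)$ and is saturated.

Suppose that one of the two faces at a crease is loose. Removing it gives the other face a free boundary, so the other face is loose by Lemmas \ref{lem:move}(2) and \ref{lem:induct}. Hence $S \in \LL$ as soon as one face of $D_S$ is loose. A punctured face is loose by Lemma \ref{lem:move}(2), so $W(\Lambda) \sse \LL$.

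The same argument applies at a wall. Thus if $S = S_1 \sqcup S_2$ and two of $S, S_1, S_2$ belong to $\LL$, so does the third. This proves (C1). It also proves (C2) when $|\EE(S,S')| \leq 1$.

We prove the rest of (C2) by induction on $|\EE(S,S')|$. Let $S \rs S'$ be members of $\LL$ with $|\EE(S,S')| \geq 2$. Take the chart of Lemma \ref{lem:chart}, so close to its arc that it misses the removed balls. It shows that a face of $D_{S''}$ is loose once two loose faces have been removed from $\Lambda^+$. By Lemma \ref{lem:induct}, $S'' \in \LL$. The inductive hypothesis applies to $S \rs S''$ and to $S'' \rs S'$, and shows that $A_e \in \LL$ for every $e \in \EE$. Finally, $S \cap S'$ is one of $S$, $S'$ and $S''$. This proves (C2), and therefore $\ol{W(\Lambda)} \sse \LL$.

Now let $S \in \ol{W(\Lambda)}$, and let $E$ be a sheet of $\Lambda$ contained in $D_S$. By dimension, $E$ contains a connected open subset of a face of $\Lambda^+$. By Lemma \ref{lem:move}(1), that face has a loose chart which meets $\Lambda^+$ only in this subset. Since $\Lambda \sse \Lambda^+$, the chart shows that $E$ is loose rel $\Lambda$.
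\end{proof}

\end{document}
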